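\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\an{\mathrm{an}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Prym varieties as orbits of Heisenberg flows]
{Prym varieties as orbits of Heisenberg flows:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\setcounter{section}{-1}
\begin{abstract}
A short proof is given of the theorem of Li and Mulase that identifies
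finite-dimensional orbits of the Heisenberg flows with Jacobians, and those
of the traceless flows with Prym varieties of coverings. The printed
statement needs a correction in the quotient of the Grassmannian on which
orbits are taken, as is shown by examples. The corrected theorem is proved
for flows of every type and rank, and for singular as well as smooth curves.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{0.1}
In Sato's description \cite{S}, the KP equations are the vector fields by
which Laurent series act on an infinite-dimensional Grassmannian. Mulase
\cite{M} showed that their finite-dimensional orbits are Jacobians. Li and
Mulase \cite{LM} extended this to vector valued functions, where coverings of
curves and their Prym varieties appear. Our subject is their main result, the
first two theorems in the introduction of \cite{LM}.

Fix a partition $n=n_1+\cdots+n_\ell$, called the \emph{type}, and put
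$$
K=\C((y)),\qquad O=\bigoplus_{j=1}^\ell\C[[y_j]],\qquad
H=\bigoplus_{j=1}^\ell\C((y_j)),\qquad y=(y_1^{n_1},\dots,y_\ell^{n_\ell}).
$$
Let $H_0$ be the kernel of the trace $\tr:H\to K$. For each \emph{rank}
$r\ge1$, the elements of $H$ define commuting flows on the Grassmannian
$Gr_n(\mu)$ of index $\mu$ (Section~\ref{sec:flows}). The flows of $H$, $K$
and $H_0$ are the \emph{Heisenberg}, \emph{scalar} and \emph{traceless} flows.
Elements of $O$ only change a local trivialization. So for $\Xi=H,K,H_0$ we
take the orbits of $\Xi$ in the quotient
$$
Z(\Xi)=Gr_n(\mu)\big/\exp(\Xi\cap O).
$$
We prove the following (see Propositions~\ref{curve} and \ref{equiv} and
Theorem~\ref{orbits}).

\begin{thm}\label{A}
Let $W\in Gr_n(\mu)$, and consider flows of any type and any rank $r$.
\begin{enumerate}
\item If the Heisenberg orbit of $W$ is finite-dimensional, then $W$ comes
from a torsion-free sheaf of rank $r$ on a curve $C$ with smooth marked points
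$p_1,\dots,p_\ell$, and the orbit is canonically isomorphic to $\Jac(C)$.
\item For $n\ge2$ the following conditions are equivalent.
\begin{enumerate}
\item The traceless orbit of $W$ is finite-dimensional.
\item The Heisenberg and scalar orbits of $W$ are finite-dimensional.
\item The Heisenberg orbit is finite-dimensional, and there is a degree $n$
covering $f:C\to C_0$ with a smooth point $p\in C_0$ such that
$f^*p=\sum n_jp_j$ and $y$ is a formal coordinate at $p$.
\end{enumerate}
\item Under these conditions the traceless orbit, both in $Z(H_0)$ and in
$Z(H)$, is canonically isomorphic to $\Prym(f)$.
\end{enumerate}
\end{thm}

In type $(1,\dots,1)$ and rank one, with $y=z$, the traceless flows form the
\emph{traceless $n$-component KP system}. Here $Z(H_0)$ is the quotient by the
diagonal matrices in $SL_n(\C[[z]])$. We obtain (see Theorem~\ref{char}):

\begin{thm}\label{B}
For each $n$ and $\mu$, the finite-dimensional orbits of the traceless
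$n$-component KP system on $Z(H_0)$ are, up to isomorphism, exactly the Prym
varieties of degree $n$ coverings of curves.
\end{thm}

\medskip\noindent\textbf{0.2}
These statements differ from the printed ones, which use the single quotient
$Gr_n(\mu)/(1+yO)$ for all flows. Read literally, the printed statements are
false, for two reasons explained in Section~\ref{sec:quot}. First, the group
$1+yO$ is too small, so the orbits have extra dimensions. Second, a
finite-dimensional Heisenberg orbit need not come from a covering of degree
$n$. The proof of \cite[Proposition~5.1]{LM} tacitly measures the scalar orbit
modulo the scalar subgroup, that is, it uses condition (b) above. Dividing
each system by its own regular part repairs both defects. Also, since orbits
are connected, $\Prym(f)$ has to be the identity component of the kernel of
the norm (compare \cite[Remark~1.2]{LM}).

With these corrections no case is lost, and three things are gained. The
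orbits are identified in every rank, where \cite{LM} needs $r=1$.
Finite-dimensionality of the traceless orbit alone is shown to suffice, where
the proof in \cite{LM} starts from a finite-dimensional Heisenberg orbit. And
the converse in Theorem~\ref{B} includes singular coverings.

\medskip\noindent\textbf{0.3}
The link between Heisenberg algebras and coverings is due to Adams and
Bergvelt \cite{AB}; see also the lectures \cite{DM}. The proof in \cite{LM}
builds the curves from graded rings, establishes an equivalence of categories,
and applies it to exponentials that are only formal. Plaza Mart\'{\i}n
\cite{P} and G\'omez Gonz\'alez, Mu\~noz Porras and Plaza Mart\'{\i}n
\cite{GMP} later worked with formal group schemes and their formal orbits, for
coverings given by an automorphism of prime order. The convention of dividing
the Prym flows by their own regular part already appears in \cite{GMP}.
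Mu\~noz Porras and Plaza Mart\'{\i}n \cite{MP} characterize the algebras
arising from coverings by a trace condition.

Our proof needs neither the categories nor formal group schemes, and it has
three steps. One lemma on $\C[t]$-modules produces both curves, the covering
and the sheaf. A linear algebra argument with the trace form gives (2).
Finally, the flows multiply $W$ by invertible modules over its stabilizer
algebra, and the orbits are found by cancelling these modules.

Several ingredients are classical. The lemma is the normal basis argument of
Dedekind and Weber, which underlies the Birkhoff--Grothendieck theorem. The
passage between sheaves and subspaces, and the integration of flows by
Baker--Akhiezer functions, are due to Krichever \cite{Kr} and Segal and Wilson
\cite{SW}. Products of subspaces are used to represent tensor products in
Anderson's $p$-adic theory \cite{An,KY}. No result of \cite{LM} is used.

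\medskip\noindent\textbf{0.4}
Sections~\ref{sec:prym} and \ref{sec:flows} define the Prym varieties and the
flows. The covering is constructed in Section~\ref{sec:curve}, and the orbits
are determined in Section~\ref{sec:orbits}. Section~\ref{sec:quot} contains
the counterexamples and is not needed for the proofs. We work over $\C$.

\section{Coverings of curves and their Prym varieties}\label{sec:prym}

A \emph{curve} is a reduced projective scheme of pure dimension one, possibly
disconnected. Its Jacobian $\Jac(C)$ is the identity component of $\Pic(C)$.
The exponential map $H^1(C,\cO_C)\to\Jac(C)$ is surjective with discrete
kernel. A \emph{covering of degree $n$} is a finite morphism $f:C\to C_0$ onto
an irreducible curve such that $f_*\cO_C$ has rank $n$. Let
$\cT\subset f_*\cO_C$ be the subsheaf of functions whose trace to the function
field of $C_0$ is zero.

\begin{Def}\label{prymdef}
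The \emph{Prym variety} $\Prym(f)$ is the image of
$$
H^1(C_0,\cT)\longrightarrow H^1(C,\cO_C)\longrightarrow\Jac(C).
$$
\end{Def}

\begin{rem}
If $f$ is flat, for example if $C_0$ is smooth, this is the usual Prym
variety. Indeed $f_*\cO_C=\cO_{C_0}\oplus\cT$, and the differential of the
norm $\cL\mapsto\det f_*\cL\otimes(\det f_*\cO_C)^{-1}$ is the trace. So
$\Prym(f)$ is the identity component of the kernel of the norm.

If $f$ is not flat, these determinants are undefined, but $\Prym(f)$ is still
an algebraic subgroup. Let $\tilde f:\tilde C\to\tilde C_0$ be the
normalization of $f$, and choose a divisor $\mathfrak m>0$ on $\tilde C_0$
such that $\mathcal I=\cO(-\tilde f^*\mathfrak m)$ lies in $\cO_C$. Line
bundles trivialized along $\tilde f^*\mathfrak m$ form an algebraic group with
Lie algebra $H^1(\mathcal I)$ \cite[Ch.~V]{Se}. This group maps to $\Pic(C)$,
and by the norm to the corresponding group for $\mathfrak m$. The Lie algebra
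of the kernel of the norm is $H^1$ of the traceless part of
$\tilde f_*\mathcal I$. That sheaf has finite colength in $\cT$, so its $H^1$
maps onto $H^1(\cT)$. Hence $\Prym(f)$ is the image of the identity component
of this kernel.
\end{rem}

Let $D$ be an effective divisor of smooth points meeting every component of
$C$, so that $U=C\setminus D$ is affine. Let $\cG$ be a torsion-free coherent
sheaf and $\widehat\cG$ its completion along $D$. Write $(*D)$ for allowing
poles on $D$. The sequence $0\to\cG\to\cG(*D)\to\cG(*D)/\cG\to0$ gives
\begin{equation}\label{coh}
H^0(C,\cG)=H^0(U,\cG)\cap\widehat\cG,\qquad
H^1(C,\cG)=\widehat\cG(*D)\big/\big(H^0(U,\cG)+\widehat\cG\big).
\end{equation}

We use two standard theorems. By GAGA \cite{GAGA}, algebraic and analytic
coherent sheaves on $C$ are the same and have the same cohomology. By
Grauert's theorem \cite[Ch.~10]{GR}, in a flat analytic family of coherent
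sheaves $\cG_\tau$ on $C$ over a disc, $\chi(\cG_\tau)$ is constant and
$h^1(\cG_\tau)$ is upper semicontinuous. Where $h^1$ vanishes, the spaces
$H^0(C,\cG_\tau)$ are the fibers of the direct image, which is locally free.

\section{The Heisenberg flows and their trajectories}\label{sec:flows}

Let $V=\C((z))^{n}$ and $V_+=(z\C[[z]])^{n}$, and choose a series
$y=z^r+\cdots\in\C[[z]]$. The basis $y_j^i$ $(0\le i<n_j)$ identifies $H$ with
$K^n$. Multiplication then embeds $H$ in $gl(n,K)$, as the algebra denoted
$H_{\mathbf n}(y)$ in \cite{LM}. Thus $H$ acts on $V$, and $V_+$ is a free
$O$-module of rank $r$.

Let $X$ be a finite-dimensional $K$-vector space and $X_+$ the
$\C[[y]]$-span of a basis. A subset is \emph{bounded} if it lies in some
$y^{-m}X_+$. A $\C$-subspace $M$ is \emph{discrete} if it meets every bounded
subspace in finite dimension, or equivalently if $M\cap y^mX_+=0$ for large
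$m$. It is \emph{cocompact} if $M+B=X$ for some bounded subspace $B$. A
cocompact subspace spans $X$ over $K$. We call $M$ a \emph{lattice} if it is
discrete and cocompact, which means that $M\to X/X_+$ is Fredholm. The
Grassmannian $Gr_n(\mu)$ is the set of lattices $W\subset V$ for which
$W\to V/V_+$ has index $\mu$.

An element $\xi\in H$ defines the vector field whose value at $W$ is the map
$W\to V/W$, $w\mapsto\xi w$. This value is zero exactly when $\xi$ lies in the
\emph{stabilizer algebra}
$$
A=\{a\in H\mid aW\subset W\}.
$$
The algebra $A$ is discrete. For if $0\ne a\in A\cap yO$, choose $w\in W$ with
$aw\neq0$. Then the $a^kw$ are nonzero vectors of $W$ tending to $0$, which is
impossible.

The tangent space at $W$ to the orbit of $\Xi$ in $Z(\Xi)$ is
$\Xi/(\Xi\cap A+\Xi\cap O)$. Therefore
\begin{equation}\label{fd}
\text{\emph{the orbit of $\Xi$ is finite-dimensional}}\iff
\Xi\cap A\text{ is cocompact in }\Xi .
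\end{equation}
We take this as the definition, so that no global assumption on the orbit is
made in advance.

A $V$-valued function of $\tau\in\C$ is \emph{holomorphic} if it is locally
bounded and has holomorphic Laurent coefficients. A family $W_\tau$ in
$Gr_n(\mu)$ over a disc is \emph{holomorphic} if, over each smaller disc and
for all large $m$, the spaces $W_\tau\cap y^{-m}V_+$ have holomorphic bases
locally in $\tau$.

\begin{Def}
A holomorphic family $W_\tau$ is a \emph{trajectory} of $\xi\in H$ if
$\partial_\tau-\xi$ preserves its local holomorphic sections
$w(\tau)\in W_\tau$. (It suffices to test this on the bases above.) The
\emph{orbit} of $\Xi$ through $W$ consists of the points reached from $W$
along finitely many trajectories of elements of $\Xi$. The orbit in a quotient
of the Grassmannian is the image of this set.
\end{Def}

\begin{lem}\label{unique}
Two trajectories of $\xi$ over a disc that agree at $\tau=0$ coincide.
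\end{lem}

\begin{proof}
Let $W$ be the common point, and fix a smaller disc containing $0$ and a large
$m$. Choose finitely many Laurent coefficients $\lambda:V\to\C^e$ that map
$W\cap y^{-m}V_+$ isomorphically onto $\C^e$. Near $0$, intersect each
trajectory with $y^{-m}V_+$ and take the holomorphic basis that $\lambda$
sends to the standard one. Let $d(\tau)$ be the difference of two
corresponding basis vectors. Then $\big((\partial_\tau-\xi)^kd\big)(0)\in W$
for every $k$. If $d$ vanished at $0$ to exact order $k$, this vector would be
$d^{(k)}(0)\ne0$. But it lies in $W\cap y^{-m}V_+\cap\ker\lambda=0$. So $d=0$,
and the identity theorem finishes the proof.
\end{proof}

\section{From the stabilizer to the covering}\label{sec:curve}

\begin{lem}\label{basis}
Let $X$ be a finite-dimensional vector space over $\C((t^{-1}))$, let $X_+$ be
the $\C[[t^{-1}]]$-span of a basis, and let $M\subset X$ be a lattice with
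$tM\subset M$. There are a basis $e_1,\dots,e_d$ of $X$ and integers $m_i$
such that
$$
M=\bigoplus\C[t]\,e_i,\qquad X_+=\bigoplus\C[[t^{-1}]]\,t^{-m_i}e_i .
$$
\end{lem}

\begin{proof}
The images of $t^{-m}M\cap X_+$ in $X_+/t^{-1}X_+$ increase with $m$. They are
zero for $m\ll0$ and everything for $m\gg0$. Choose a basis adapted to this
flag. Lift each basis vector to $t^{-m_i}e_i$, where $e_i\in M$ and $m_i$ is
the step at which the vector appears. By Nakayama's lemma these lifts are a
basis of $X_+$. The leading term of any element of $M$ can be removed by
subtracting an element of $\sum\C[t]e_i$. This process stops because $M$ is
discrete.
\end{proof}

\begin{prop}\label{curve}
Suppose that $A$ is cocompact in $H$.
\begin{enumerate}
\item There is a curve $C$ with smooth points $p_1,\dots,p_\ell$ and formal
coordinates $y_j$ at them, such that $U=C\setminus\{p_1,\dots,p_\ell\}$ is
$\Spec A$. There is a torsion-free sheaf $\cF$ of rank $r$ on $C$ with
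$H^0(U,\cF)=W$ and $\widehat\cF=V_+$.
\item If moreover $A_0=A\cap K$ is cocompact in $K$, there is a covering
$f:C\to C_0$ as in Theorem~\ref{A}\,(2c).
\end{enumerate}
\end{prop}

\begin{proof}
Since $A$ is cocompact, some $t\in A$ has a pole in every factor of $H$. Then
$H$ and $V$ are finite-dimensional over $\C((t^{-1}))$, and $t^{-1}$ and $y$
define the same bounded sets. For $(M,X_+)=(A,O)$ and $(W,V_+)$,
Lemma~\ref{basis} gives
$$
M':=M[t^{-1}]\cap X_+=\bigoplus\C[t^{-1}]\,t^{-m_i}e_i .
$$
So the $\C[t]$-module $M$ and the $\C[t^{-1}]$-module $M'$ glue to a vector
bundle on $\mathbb P^1$, whose completion at $\infty$ is $X_+$.

The bundle obtained from $A$ is a sheaf of reduced algebras. Its spectrum $C$
is finite and flat over $\mathbb P^1$, hence a curve. The part of $C$ over the
affine line is $\Spec A$. The completion over $\infty$ is $O$, so that fiber
consists of $\ell$ smooth points with coordinates $y_j$. In particular $C$ is
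the completion of $\Spec A$ by smooth points, and does not depend on $t$. The
bundle obtained from $W$ is a module over the first one, and so defines a
torsion-free sheaf $\cF$ on $C$. It has rank $r$ near each $p_j$, and every
component of $C$ contains some $p_j$.

For (2), choose $t$ in $A_0$ and apply the same construction to
$(A_0,\C[[y]])$. We get a curve $C_0$ with one point $p$ over $\infty$. It is
irreducible because $A_0$ lies in a field. The inclusions $A_0\subset A$ and
$A_0'\subset A'$ define a finite morphism $f:C\to C_0$. Its completion over
$p$ is $\C[[y]]\subset O$, which gives the degree and the divisor $f^*p$.
\end{proof}

This proof is valid over any field. From now on $D=\sum n_jp_j$. By
\eqref{coh} we have $\chi(\cF)=\mu$ and $H^1(C,\cO_C)=H/(A+O)$. If $f$ is as
in (2c), then \eqref{coh} on $C_0$ gives
\begin{equation}\label{T}
H^1(C_0,\cT)=H_0/(H_0\cap A+H_0\cap O),
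\end{equation}
and the map to $H^1(C,\cO_C)$ is induced by the inclusion $H_0\subset H$.

\begin{prop}\label{equiv}
Conditions (a), (b) and (c) of Theorem~\ref{A}\,(2) are equivalent.
\end{prop}

\begin{proof}
We use \eqref{fd}. Proposition~\ref{curve} shows that (b) implies (c), and
\eqref{T} shows that (c) implies (a). Assume (a), so that $M=A\cap H_0$ is
cocompact in $H_0$. Choose a $K$-basis $h_1,\dots,h_{n-1}$ of $H_0$ in $M$.
The trace form of $H$ is nondegenerate, so
$$
K=\{h\in H\mid\tr(hh_i)=0\text{ for all }i\}.
$$
Since $h_1\notin K$, the space $h_1H_0$ is not contained in the hyperplane
$H_0$. Hence $H=H_0+h_1H_0$, and $A\supset M+h_1M$ is cocompact in $H$.

Next, $\tr A$ is discrete in $K$. Indeed, let $a\in A$ have trace in a given
bounded subspace. By subtracting an element of $M$, we can move $a$ into a
fixed bounded subspace of $H$ without changing its trace. That subspace meets
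$A$ in finite dimension.

Now write $H=A+B$ with $B$ a bounded subspace, and put $N=A\cap(K+B)$, so that
$K\subset N+B$. For $a\in N$, the trace $\tr(ah_i)$ lies in
$\tr A\cap\tr(Bh_i)$, which is finite-dimensional. So the $\C$-linear map
$a\mapsto(\tr(ah_i))_i$ has finite rank on $N$. Its kernel is $A\cap K$. Hence
$K\subset(A\cap K)+B'$ for a bounded subspace $B'$, and $A\cap K$ is cocompact
in $K$.
\end{proof}

\section{The orbits and the characterization of Prym varieties}
\label{sec:orbits}

Assume that $A$ is cocompact, and let $C$, $U$ and $\cF$ be as above. Let
$H^\an\subset H$ be the algebra of germs along $D$ of meromorphic functions on
$C$. Then $H=H^\an+O$. Convergence refers only to the complex structure of
$C$; the coordinates $y$ and $z$ remain formal.

For $\alpha\in H^\an$, let $\cL_\alpha$ be the line bundle whose sections are
the holomorphic functions $u$ off $D$ such that $e^\alpha u$ is holomorphic
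along $D$. With a suitable sign convention, $\cL_\alpha$ is the exponential of
the class of $\alpha$ in $H/(A+O)=H^1(C,\cO_C)$. Define the space of
Baker--Akhiezer functions
$$
W(\alpha)=\{e^\alpha s\mid s\in H^0(U,\cF^\an),\
e^\alpha s\text{ is meromorphic along }D\}\subset V .
$$
Define $I(\alpha)\subset H$ in the same way with $\cO_C$ in place of $\cF$. By
GAGA, these are the spaces of algebraic sections over $U$ of
$\cL_\alpha\otimes\cF$ and $\cL_\alpha$, expanded along $D$. Thus
$W(\alpha)\in Gr_n(\mu)$ by \eqref{coh}.

For general $\xi=\alpha+\eta$, with $\alpha\in H^\an$ and $\eta\in O$, put
$W(\xi)=e^\eta W(\alpha)$ and $I(\xi)=e^\eta I(\alpha)$. These do not depend
on the decomposition. Because $U$ is affine, tensor products of sheaves become
products of subspaces:
\begin{equation}\label{mult}
W(\xi)=I(\xi)W,\qquad I(\xi)I(\zeta)=I(\xi+\zeta),\qquad I(0)=A .
\end{equation}
In particular $W(0)=W$, and every $W(\xi)$ has the same stabilizer $A$.

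\begin{lem}\label{flow}
For $\xi,\zeta\in H$, the family $W(\zeta+\tau\xi)$, $\tau\in\C$, is a
trajectory of $\xi$.
\end{lem}

\begin{proof}
First let $\xi,\zeta\in H^\an$. The sheaves
$\cL_{\zeta+\tau\xi}\otimes\cF(mD)$ form a flat analytic family. By
\eqref{coh} and semicontinuity, their $H^1$ vanishes for all large $m$,
uniformly on any disc. By Grauert's theorem, the spaces
$W(\zeta+\tau\xi)\cap y^{-m}V_+$ have local holomorphic bases. A basis vector
has the form $w=e^{\zeta+\tau\xi}s$, where $s$ is holomorphic on $U$ and in
$\tau$. Then
$$
(\partial_\tau-\xi)w=e^{\zeta+\tau\xi}\,\partial_\tau s .
$$
The left side is meromorphic along $D$, so the right side belongs to
$W(\zeta+\tau\xi)$. For the general case, multiply by $e^{\theta+\tau\eta}$
with $\theta,\eta\in O$. This preserves $y^{-m}V_+$ and conjugates
$\partial_\tau-\xi$ into $\partial_\tau-\xi-\eta$.
\end{proof}

By Lemmas~\ref{unique} and \ref{flow}, the orbit of $\Xi$ through $W$ is
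exactly $\{W(\xi)\mid\xi\in\Xi\}$. It remains to see which of these points are
identified in the quotients.

\begin{lem}\label{cancel}
Let $\alpha,\beta\in H^\an$ and $g\in O^\times$. Then $W(\beta)=gW(\alpha)$ if
and only if $g=e^{\beta-\alpha}u$ for a nowhere vanishing holomorphic function
$u$ on $U$. Such a $g$ exists if and only if $\cL_\alpha\cong\cL_\beta$.
\end{lem}

\begin{proof}
Put $\delta=\beta-\alpha$. If $W(\beta)=gW(\alpha)$, then \eqref{mult} gives
$I(\delta)W=gW$ and $I(-\delta)W=g^{-1}W$. So $g^{-1}I(\delta)$ and
$gI(-\delta)$ stabilize $W$, and are therefore ideals of $A$. Their product is
$A$, so $I(\delta)=gA$. This says that $g=e^\delta u$, where $u$ generates
$\cL_\delta$ on $U$. Conversely, given $u$, the map $s\mapsto us$ shows that
$W(\beta)=gW(\alpha)$. Finally, a nowhere vanishing $u$ with
$e^\delta u\in O^\times$ is the same as a trivialization of $\cL_\delta$.
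\end{proof}

\begin{thm}\label{orbits}
The map $\cL\mapsto H^0(U,\cL\otimes\cF)$ identifies $\Jac(C)$ with the
Heisenberg orbit of $W$ in $Z(H)$, and the invariant vector fields with the
flows. If $f$ is as in Theorem~\ref{A}\,(2c), it identifies $\Prym(f)$ with
the traceless orbit, both in $Z(H)$ and in $Z(H_0)$.
\end{thm}

\begin{proof}
We have $\exp O=O^\times$. By Lemma~\ref{cancel}, the map $\xi\mapsto W(\xi)$
from $H$ onto the orbit in $Z(H)$ has the same fibers as the surjection
$H\to H/(A+O)\to\Jac(C)$. So it induces a bijection of $\Jac(C)$ with the
orbit. By Lemma~\ref{flow}, translations correspond to the flows. Since the
stabilizer is $A$ at every point, the differential is everywhere the identity
map of $H/(A+O)$.

By \eqref{T} and Definition~\ref{prymdef}, the image of $H_0$ in $\Jac(C)$ is
$\Prym(f)$. This proves the claim in $Z(H)$.

To pass to $Z(H_0)$, suppose that $W(\beta)=e^\eta W(\alpha)$ with
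$\alpha,\beta\in H_0$ and $\eta\in O$. We must show that $\eta$ can be taken
traceless. The trace preserves $H^\an$ and $O$, so
$H_0=(H_0\cap H^\an)+(H_0\cap O)$, and we may assume $\alpha,\beta\in H^\an$.
By Lemma~\ref{cancel}, $e^\eta=e^{\beta-\alpha}u$. The norm of $u$ under the
normalized covering $\tilde C\to\tilde C_0$ is holomorphic on
$\tilde C_0\setminus\{p\}$. Near $p$ it equals $e^{\tr\eta}$, because
$\beta-\alpha$ is traceless. So it is holomorphic on all of $\tilde C_0$,
hence constant, and $\tr\eta$ is constant as well. Scalars fix every subspace,
so we can replace $\eta$ by $\eta-\frac1n\tr\eta$.

The tangent spaces in the two quotients also agree. If $a+\eta$ is traceless,
with $a\in A$ and $\eta\in O$, then $\tr a$ is regular on all of $\tilde C_0$
and hence constant. Thus $H_0\cap(A+O)=H_0\cap A+H_0\cap O$.
\end{proof}

So each of these orbits, with the complex structure it has as a homogeneous
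space of the flows, is the stated algebraic group with origin $W$. This is the
meaning of ``canonically isomorphic'', and the orbit receives its algebraic
structure from the formula $\cL\mapsto H^0(U,\cL\otimes\cF)$.
Theorem~\ref{A} is proved.

\begin{thm}\label{char}
A finite-dimensional orbit of the traceless $n$-component KP system on
$Z(H_0)$ is the Prym variety of a degree $n$ covering. For every $\mu$, the
Prym variety of every degree $n$ covering is such an orbit.
\end{thm}

\begin{proof}
For $n=1$ both are points, so let $n\geq2$. The first claim is part of
Theorem~\ref{A}. For the second, let $f:C\to C_0$ have degree $n$. Choose a
smooth point $p\in C_0$ over which $f$ is \'etale, and a formal coordinate $z$
at $p$. Use it as a coordinate at each of the $n$ points $p_j$ over $p$, and
let $U$ be their complement. Take $\cF=\cO_C(dp_1)$, with $d$ chosen so that
$\chi(\cF)=\mu$, and an $O$-linear isomorphism $\widehat\cF\cong V_+$. By
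\eqref{coh}, $W=H^0(U,\cF)$ is a point of $Gr_n(\mu)$.

The module $W$ is invertible over $R=H^0(U,\cO_C)$, so its $R$-linear
endomorphisms are the elements of $R$. As $W$ spans $V$, this gives $A=R$. So
the curve attached to $W$ is $C$ itself, and $f$ satisfies (2c). By
Theorem~\ref{orbits}, the traceless orbit is $\Prym(f)$.
\end{proof}

\section{The choice of the quotient}\label{sec:quot}

We now justify the corrections made in 0.2. Let $\Gamma=1+yO$ be the group
used in \cite{LM}. It has finite codimension in $O^\times$, so a Heisenberg
orbit is finite-dimensional modulo $\Gamma$ exactly when it is so in $Z(H)$.

\begin{rem}
The stabilizer of $W(\xi)$ in $O^\times$ is
$(A\cap O)^\times=H^0(C,\cO_C)^\times$. So the Heisenberg orbit in
$Gr_n(\mu)/\Gamma$ maps onto $\Jac(C)$ with fibers
$$
O^\times\big/\big(\Gamma\cdot H^0(C,\cO_C)^\times\big),
$$
of dimension $n-h^0(C,\cO_C)$. When (2c) holds, the traceless orbit has the
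same fibers over $\Prym(f)$, because $O=(H_0\cap O)+\C+yO$. For connected $C$
both orbits thus have $n-1$ dimensions too many. Constant factors are already
disregarded in \cite[Definition~3.1(5)]{LM}, which suggests that the larger
group is the intended one.
\end{rem}

The second defect is not cured by enlarging $\Gamma$ to $O^\times$. In either
quotient the scalar orbit is finite-dimensional whenever the Heisenberg orbit
is. But this only says that $K\cap(A+O)$ has finite codimension in $K$, which
is weaker than cocompactness of $K\cap A$.

For examples, take type $(1,\dots,1)$ and $y=z$. Let $X_1,\dots,X_n$ be smooth
connected curves, each with a point $p_j$, a formal coordinate $z$ at $p_j$,
and a formally trivialized line bundle $\cF_j$ with $\chi(\cF_j)=0$. Put
$$
W=\bigoplus_j H^0(X_j\setminus\{p_j\},\cF_j)\in Gr_n(0).
$$
Then $C$ is the disjoint union of the $X_j$. The Heisenberg orbit is
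$\prod\Jac(X_j)$, modulo $\Gamma$ as well as modulo $O^\times$, because
$h^0(C,\cO_C)=n$.

\begin{ex}
Let $n\ge2$, let $X_1$ have genus $g>0$, and let
$X_2=\cdots=X_n=\mathbb P^1$. There is no covering $C\to C_0$ of degree $n$,
since every component would be birational to $C_0$. This contradicts
\cite[Proposition~5.1]{LM}.

Here $H_0$ maps onto $H^1(C,\cO_C)$, so the traceless orbit modulo $\Gamma$ is
$\Jac(X_1)$. Let $n=3$ and $g\ge5$, and let $X_1$ be very general. We claim
that $\Jac(X_1)$ is not the Prym variety of any triple covering, so that the
printed characterization fails too. A complete Prym variety is isogenous to
that of the normalized covering, so it suffices to count smooth coverings. If
the base has genus $g_0$, the ramification divisor has degree $b$, and the
cover has $c\ge1$ components, then the Riemann--Hurwitz formula gives
$g=2g_0-3+c+b/2$. Such coverings depend on at most $3g_0-3+b\le2g+1$
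parameters. Jacobians depend on $3g-3>2g+1$ parameters, and isogenies and
polarizations add only countably many choices.
\end{ex}

\begin{ex}
Allowing coverings of other degrees does not help. Let $n=2$, let $X_1$ and
$X_2$ be non-isogenous elliptic curves, and let $z$ be a flat coordinate on
each. The Weierstrass function and its derivatives show that $z^{-k}$ has zero
class in $H^1(X_j,\cO)$ for $k\ge2$. So the image of $H_0$ in $H^1(C,\cO_C)$
is the line spanned by $(z^{-1},-z^{-1})$. The traceless orbit modulo $\Gamma$
is therefore a one-parameter subgroup of $\Jac(X_1)\times\Jac(X_2)$ that maps
onto both factors. It is not an algebraic subgroup, since it would then be an
elliptic curve isogenous to both. Thus the Heisenberg orbit is
finite-dimensional, but the traceless orbit in it is not the Prym variety of
any covering $C\to C_0$.
\end{ex}

\end{document}
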